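\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\diff}{\mathfrak{D}}
\newcommand{\lc}{\lesssim}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
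\newcommand{\cW}{\mathcal{W}}

\title[The sharp range in two weight estimates]{The sharp range in two weight estimates\\ for difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all exponents for which the weak type estimate for difference quotients holds for every pair of weights in $A_q$, including the borderline Sobolev case. On every convex domain we determine the best constant, up to a factor independent of the domain.
\end{abstract}
\maketitle

\section{Introduction}

The size of a gradient can be read off from the distribution of difference quotients. For $b\in\R$ and a real valued function $f$ on a domain $\Om\subset\R^d$, put
\[
\diff_bf(x,y)=\frac{|f(x)-f(y)|}{|x-y|^{1+b}},\qquad
E_{\la,b}(f)=\{(x,y)\in\Om\times\Om:\ x\ne y,\ \diff_bf(x,y)>\la\}.
\]
On $\Om=\R^d$ the basic estimate is
\begin{equation}\label{eq:BSVY}
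\la^p\iint_{E_{\la,\ga/p}(f)}|x-y|^{\ga-d}\dd x\dd y\lc\int_{\R^d}|\nabla f|^p\dd x,\qquad\la>0.
\end{equation}
It goes back to Nguyen \cite{Nguyen} for $\ga=-p$, $p>1$, and to Brezis, Van Schaftingen and Yung \cite{BVY} for $\ga=d$. Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY} showed that it holds exactly when $p>1$ and $\ga\ne0$, or $p=1$ and $\ga\notin[-1,0]$. For metric measure spaces with a Poincar\'e inequality see \cite{HYYZ} and the references there.

This paper concerns the two weight version of \eqref{eq:BSVY} introduced by P\'erez, Seeger, Street and Yung \cite{PSSY}, whose notation we keep. Throughout, $\Om$ is a nonempty open convex set, and a weight is a nonnegative measurable function that is finite almost everywhere. Let
\[
\mathrm d\mu^u_\ga(x,y)=u(x)|x-y|^{\ga-d}\dd x\dd y.
\]
For $1<q<\infty$, the class $A_q(\Om)$ consists of the pairs of weights with
\begin{equation}\label{eq:Aq}
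[u,w]_{A_q(\Om)}=\sup_B\frac{u(B\cap\Om)}{|B|}\Big(\frac{\sigma(B\cap\Om)}{|B|}\Big)^{q-1}<\infty,\qquad\sigma=w^{-1/(q-1)},
\end{equation}
where $B$ runs over all balls in $\R^d$. For $q=1$ the second factor is replaced by $\|1/w\|_{L^\infty(B\cap\Om)}$. We denote by $\cC_{p,q,\ga}(\Om)\in[0,\infty]$ the smallest $C$ such that
\begin{equation}\label{eq:main}
\la^p\,\mu^u_\ga(E_{\la,\ga/p}(f))\le C\,[u,w]_{A_q(\Om)}\int_\Om|\nabla f|^pw\dd x
\end{equation}
for all $(u,w)\in A_q(\Om)$, all $f\in W^{1,1}_{\rm loc}(\Om)$ and all $\la>0$. The shape of the domain enters through its ball deviation
\[
\dev(\Om)=\sup_{x\in\Om}\ \sup_{0<r\le\diam(\Om)}\frac{|B(x,r)|}{|B(x,r)\cap\Om|}\in[1,\infty].
\]

The main theorem of \cite{PSSY} gives \eqref{eq:main} for $f\in C^1(\Om)$, with $C\lc\dev(\Om)^p$, provided that
\[
1\le q\le p,\qquad q<1+p/d,\qquad\ga\notin[-qd,0].
\]
For $\Om=\R$ that paper also treats all $\ga<0$ when $q<p$, and gives a counterexample when $q=p=-\ga$. It raises the question of which restrictions on $p$ and $\ga$ are necessary. We give a complete answer.

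Call a triple $(p,q,\ga)\in[1,\infty)\times[1,\infty)\times\R$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $q\le\min\{p,\,1+p/d\}$ and $\ga\ne0$;
\item $\ga\notin[-p,0]$ in case $q=p$;
\item $\ga\ne-p$ in case $q=1+p/d$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $\Om\subset\R^d$ be a convex domain, and let $1\le p,q<\infty$, $\ga\in\R$.
\begin{enumerate}[\rm(a)]
\item If $(p,q,\ga)$ is admissible, then
\[
\cC_{p,q,\ga}(\Om)\approx_{d,p,q,\ga}\dev(\Om)^{q-1}.
\]
For $q=1$ the right hand side is $1$, even if $\dev(\Om)=\infty$.
\item If $(p,q,\ga)$ is not admissible, then $\cC_{p,q,\ga}(\Om)=\infty$. For $\Om=\R^d$ there is a single pair $(u,w)\in A_q(\R^d)$ for which \eqref{eq:main} fails on $C_c^\infty(\R^d)$ for every finite $C$.
\end{enumerate}
\end{theorem}

All lower bounds are obtained with smooth functions, so the theorem is unchanged if \eqref{eq:main} is required only for $f\in C^1(\Om)$. We record the cases $q=p$ and $q=1$.

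\begin{cor}\label{cor:Ap}
Let $\dev(\Om)<\infty$ and $q=p\ge1$. Then \eqref{eq:main} holds with a finite constant if and only if $(d-1)p\le d$ and $\ga\notin[-p,0]$.
\end{cor}

Let $M_\Om u(x)=\sup_{B\ni x}u(B\cap\Om)/|B|$. Since $[u,M_\Om u]_{A_1(\Om)}\le1$, we get an inequality of Fefferman--Stein type.

\begin{cor}\label{cor:A1}
Let $p>1$ and $\ga\ne0$, or let $p=1$ and $\ga\notin[-1,0]$. For every convex domain $\Om$, every weight $u$ with $M_\Om u<\infty$ a.e., and all $f\in W^{1,1}_{\rm loc}(\Om)$ and $\la>0$,
\[
\la^p\,\mu^u_\ga(E_{\la,\ga/p}(f))\lc_{d,p,\ga}\int_\Om|\nabla f|^p\,M_\Om u\dd x.
\]
\end{cor}

For $\Om=\R^d$, $d\ge2$, $p>1$ and $-d\le\ga<0$ this was known with the iterated maximal function $M^2u$ \cite[\S4.2]{PSSY}. Replacing it by $Mu$ was posed there as a problem.

The closest other results concern one weight, $u=w$. Li, Yang, Yuan, Zhang and Zhao \cite{LYYZZ} proved a weighted form of an inequality of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD} for mean oscillations, and passed to difference quotients by telescoping; see also \cite{HLYYZ}. Geng, Yang, Yuan and Zhao \cite{GYYZ} recently found the sharp power of $[w]_{A_p}$ in the estimate for mean oscillations. In our normalization it equals $1$ exactly when $\ga\notin[-p,0]$, which is the one weight counterpart of (ii). Their proofs use medians, truncations and Cantor sets, as do ours. The estimates for difference quotients in \cite{LYYZZ,HLYYZ,PSSY} all stay strictly below the Sobolev exponent, which in the present problem corresponds to $q=1+p/d$.

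Our main step is an unweighted packing estimate, Theorem \ref{thm:pack}, which reaches the Sobolev exponent and is uniform over convex domains. It is localized to arbitrary unions of cubes, and for this reason the weights can be inserted afterwards by H\"older's inequality. Both steps are carried out in \S\ref{sec:est}, and Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. In \S\ref{sec:further} we deduce an endpoint estimate for mixed norms, which appears to be new even without weights.

\subsection*{\it Notation}
We write $u(E)=\int_Eu$ and $\av_Eh=|E|^{-1}\int_Eh$, and $\chi_E$ is the characteristic function of $E$. A cube $Q$ has side length $\ell(Q)$, and $\Lambda Q$ is the open concentric cube of side length $\Lambda\ell(Q)$. We put $k_+=\max\{k,0\}$. Implicit constants may depend on $d$ and on the exponents, but never on $\Om$, $f$, $\la$ or the weights.

\section{Main estimates}\label{sec:est}

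\subsection{Preliminaries on convex domains}
For $x\in\Om$ let $V(x,r)=|B(x,r)\cap\Om|$. By convexity $V(x,r)/r^d$ is nonincreasing in $r$. Let $\cD$ be the family of half open dyadic cubes that meet $\Om$, and for $Q\in\cD$ put
\[
Q^*=3Q\cap\Om,\qquad\omega_Q=|Q^*|/\ell(Q)^d.
\]
The set $Q^*$ is convex and contains $B(x,\ell(Q))\cap\Om$ for each $x\in Q\cap\Om$. The monotonicity of $V(x,r)/r^d$ therefore gives
\begin{equation}\label{eq:doub}
|Q^*|\approx|15Q\cap\Om|\approx V(z,\ell(Q))\qquad\text{for all }z\in15Q\cap\Om,
\end{equation}
and then
\begin{equation}\label{eq:growth}
|Q^*|\lc\Big(\frac{\ell(Q)}{\ell(P)}\Big)^d|P^*|\qquad\text{if }\ell(P)\le2\ell(Q)\text{ and }15P\cap15Q\cap\Om\ne\emptyset.
\end{equation}
A point lies in at most $3^d$ sets $Q^*$ with a given value of $\ell(Q)$. If $\ell(P)\le2\ell(Q)$ and $P^*$ meets $Q^*$, then $P^*\subset15Q$.

Write $P\prec W$ if $\ell(P)\le\ell(W)$ and $P^*\cap W^*\ne\emptyset$; this implies $P^*\subset9W$. Selecting cubes in order of decreasing size, we find in every finite family $\cG\subset\cD$ a \emph{Vitali subfamily} $\cW$: the sets $W^*$, $W\in\cW$, are disjoint, and each $P\in\cG$ satisfies $P\prec W$ for some $W\in\cW$. Together with \eqref{eq:doub} this shows that
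\[
M^*h(z)=\sup_{P\in\cD:\ z\in P^*}\av_{P^*}|h|
\]
is of weak type $(1,1)$. Hence $M^*$ is bounded on $L^s(\Om)$ for $s>1$, uniformly in $\Om$.

A median of $h$ on a set $G$ is a number $m$ such that each of $\{h\ge m\}$ and $\{h\le m\}$ fills at least half of $G$. For any $c\in\R$ we then have
\begin{equation}\label{eq:median}
|h-c|\ge|m-c|\quad\text{on at least half of }G.
\end{equation}
The following form of the Sobolev--Poincar\'e inequality is well known. What matters for us is that the constant does not depend on the shape of the set.

\begin{lemma}\label{lem:sob}
Let $0<\ka\le1$ and $\ka\ge1-1/d$. Let $G$ be a bounded convex domain, let $h\in W^{1,1}_{\rm loc}(G)$ with $\nabla h\in L^1(G)$, and let $m$ be a median of $h$ on $G$. Then
\[
\big(\av_G|h-m|^{1/\ka}\big)^{\ka}\lc_{d,\ka}\diam(G)\,\av_G|\nabla h|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:median} it suffices to prove this with some constant in place of $m$. By John's theorem \cite{John}, $G$ is the image of a convex set $G_0$ with $B(0,1)\subset G_0\subset B(0,d)$ under an affine map. The linear part of this map has norm at most $\diam(G)$, so it suffices to treat $G_0$. The radial map from $B(0,1)$ onto $G_0$ is bi-Lipschitz with constants depending only on $d$, and on the ball the inequality is classical.
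\end{proof}

Let $f\in W^{1,1}_{\rm loc}(\Om)$, and suppose that $g=|\nabla f|$ is integrable on bounded subsets of $\Om$. For each $Q\in\cD$ fix a median $m_Q$ of $f$ on $Q^*$, and put
\[
\Theta_Q(t)=\frac{|\{y\in Q^*:|f(y)-m_Q|>t\}|}{|Q^*|}.
\]
For $z\in\Om$ let $P_j(z)$ be the dyadic cube of side length $2^j$ containing $z$. By \eqref{eq:median}, $m_{P_j(z)}\to f(z)$ as $j\to-\infty$ at every Lebesgue point $z$.

\begin{lemma}\label{lem:chain}
There is $\delta=\delta(d)>0$ with the following property. If $Q\in\cD$, $\ell(Q)=2^j$, $z\in Q^*$ and $R=P_{j+1}(z)$, then
\begin{enumerate}[\rm(a)]
\item $|m_Q-m_R|\lc\ell(R)\,\av_{R^*}g$;
\item $|m_Q-m_R|>t$ implies $\Theta_R(t)\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $3Q\subset5P_j(z)\subset3R$, so $Q^*\subset R^*$. By \eqref{eq:growth}, $|Q^*|\ge2\delta|R^*|$ for some $\delta=\delta(d)$. By \eqref{eq:median}, $|f-m_R|\ge|m_Q-m_R|$ on a subset of $R^*$ of measure at least $\delta|R^*|$. This gives (b), and (a) follows from Lemma \ref{lem:sob} with $\ka=1$.
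\end{proof}

\subsection{The packing estimate}
We consider parameters $s,\ka,b$ satisfying
\begin{equation}\label{eq:H}
\begin{gathered}
1\le s<\infty,\qquad0<\ka\le1,\qquad\ka\ge1-s/d,\qquad b\ne0,\\
b\notin[-1,0]\ \text{ if }s=1,\qquad b\ne-1\ \text{ if }\ka=1-s/d.
\end{gathered}
\end{equation}
Given $\la>0$, put
\begin{equation}\label{eq:tQ}
\tau_Q=\la\ell(Q)^b,\qquad t_Q=\la\ell(Q)^{1+b},\qquad F_Q=\{y\in Q^*:|f(y)-m_Q|>t_Q\}.
\end{equation}

\begin{theorem}\label{thm:pack}
Assume \eqref{eq:H}. Let $\cF\subset\cD$ be finite, and let $U=\Om\cap\bigcup_{Q\in\cF}15Q$. Then
\begin{equation}\label{eq:pack}
\sum_{Q\in\cF}\tau_Q^s\,\Theta_Q(t_Q)^\ka\,|Q^*|\lc_{d,s,\ka,b}\int_Ug^s\dd x.
\end{equation}
\end{theorem}

For $\ka=1-s/d$, the bound for a single term is already the weak type Sobolev inequality at the critical exponent. The theorem says that the terms can be added over all scales without loss.

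We treat $s>1$ and $s=1$ separately. The first argument begins, in the spirit of Hedberg \cite{Hedberg}, by splitting a potential at a scale adapted to the level set.

\begin{proof}[Proof of Theorem \ref{thm:pack} for $s>1$]
Decreasing $\ka$ increases the left side of \eqref{eq:pack}. We may therefore assume that $\ka<1$ and that $D=s/(1-\ka)$ satisfies
\begin{equation}\label{eq:D}
D>s,\qquad D\ge d,\qquad bD\ne0,\qquad bD+d\ne0.
\end{equation}
Indeed, if $\ka>1-s/d$ this can be arranged by decreasing $\ka$ slightly, and if $\ka=1-s/d$ then $D=d$ and $b\ne-1$. Fix $0<\eps<1$ with $(1+\eps)s<D$.

Write $\theta_Q=\Theta_Q(t_Q)$, discard the cubes with $\theta_Q=0$, and let $\rho_Q=\theta_Q^{1/D}\ell(Q)$. Then
\begin{equation}\label{eq:term}
\tau_Q^s\theta_Q^\ka|Q^*|=(t_Q/\rho_Q)^s|F_Q|.
\end{equation}
If $y\in F_Q$ is a Lebesgue point, Lemma \ref{lem:chain}(a) gives
\begin{equation}\label{eq:tele}
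t_Q<|f(y)-m_Q|\lc\sum_{i:\ 2^i\le2\ell(Q)}2^i\,\av_{P_i(y)^*}g.
\end{equation}
For $k\in\Z$ put $\alpha_{Q,k}=c_02^{-k-\eps|k|}t_Q/\rho_Q$. Let $\cP_k(Q)$ be the finite set of cubes $P\in\cD$ that meet $Q^*$ and satisfy
\[
\ell(P)\le2\ell(Q),\qquad2^k\rho_Q\le\ell(P)<2^{k+1}\rho_Q,\qquad\av_{P^*}g>\alpha_{Q,k}.
\]
If none of the cubes $P_i(y)$ in \eqref{eq:tele} belonged to any $\cP_k(Q)$, the sum there would be at most $2c_0t_Q\sum_k2^{-\eps|k|}$. We fix $c_0$ so small that this is impossible. The sets
\[
F_{Q,k}=F_Q\cap\bigcup_{P\in\cP_k(Q)}P,\qquad k\in\Z,
\]
then cover $F_Q$ up to a null set.

Let $\cF_{k,n}$ consist of the $Q\in\cF$ with $\cP_k(Q)\ne\emptyset$ and $2^n\le\alpha_{Q,k}<2^{n+1}$. We claim that
\begin{equation}\label{eq:claim}
\sum_{Q\in\cF_{k,n}}|F_{Q,k}|\lc(1+|k|)\,2^{-Dk_+}\,\big|\{M^*(g\chi_U)>2^n\}\big|.
\end{equation}
By \eqref{eq:term} and \eqref{eq:claim}, the left side of \eqref{eq:pack} is at most a constant times
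\[
\sum_{k\in\Z}(1+|k|)\,2^{(k+\eps|k|)s-Dk_+}\sum_{n\in\Z}2^{ns}\big|\{M^*(g\chi_U)>2^n\}\big|\lc\int_Ug^s\dd x.
\]
Here the sum in $k$ converges by the choice of $\eps$, and we used the boundedness of $M^*$ on $L^s(\Om)$.

It remains to prove \eqref{eq:claim}. Fix $k$ and $n$. Since $t_Q/\rho_Q=\la\ell(Q)^b\theta_Q^{-1/D}$, there is a number $A>0$, independent of $Q$, such that
\begin{equation}\label{eq:geom}
\theta_Q\approx A\,\ell(Q)^{bD}\quad\text{and}\quad\theta_Q\lc2^{-Dk_+}\qquad\text{for }Q\in\cF_{k,n}.
\end{equation}
The second bound follows from $\theta_Q\le1$ and $2^k\rho_Q\le2\ell(Q)$.

Let $\cW$ be a Vitali subfamily of $\bigcup_{Q\in\cF_{k,n}}\cP_k(Q)$. The sets $W^*$, $W\in\cW$, are disjoint and contained in $U$, and $M^*(g\chi_U)>2^n$ on each of them. Let $F_{Q,W}$ be the part of $F_Q$ covered by the cubes $P\in\cP_k(Q)$ with $P\prec W$. Then $F_{Q,k}=\bigcup_WF_{Q,W}$ and $F_{Q,W}\subset9W\cap\Om$. So it suffices to show, for each $W\in\cW$, that
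\begin{equation}\label{eq:claimW}
\sum_{Q\in\cF_{k,n}}|F_{Q,W}|\lc(1+|k|)\,2^{-Dk_+}|W^*|.
\end{equation}
We consider only the cubes with $F_{Q,W}\ne\emptyset$. For these, $Q^*$ meets $9W$ and $2^k\rho_Q\le\ell(W)$. We group them according to their side length $2^j$.

If $2^j\le\ell(W)$, the sets $Q^*$ lie in $15W\cap\Om$ and have bounded overlap. By \eqref{eq:doub} and \eqref{eq:geom} they contribute $\lc A2^{jbD}|W^*|$. The numbers $A2^{jbD}$ form a geometric progression with ratio different from $1$, and those that occur are $\lc2^{-Dk_+}$. Hence these values of $j$ contribute $\lc2^{-Dk_+}|W^*|$ in total.

If $2^j>\ell(W)$, there are $O(1)$ cubes $Q$. By \eqref{eq:doub} and \eqref{eq:growth}, each of them satisfies
\[
|F_{Q,W}|\le\min\{|9W\cap\Om|,\ \theta_Q|Q^*|\}\lc\min\{1,\xi_Q\}\,|W^*|,\qquad\xi_Q=\theta_Q\Big(\frac{2^j}{\ell(W)}\Big)^d.
\]
Since $D\ge d$, we have $\xi_Q\le(\rho_Q/\ell(W))^D\le2^{-kD}$. Moreover $\xi_Q\approx A\ell(W)^{-d}2^{j(bD+d)}$, which by \eqref{eq:D} is again a geometric progression with ratio different from $1$. The sum of the numbers $\min\{1,\xi_Q\}$ is therefore $\lc2^{-kD}$ if $k\ge0$, and $\lc1+|k|$ if $k<0$. This proves \eqref{eq:claimW}.
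\end{proof}

For $s=1$ the maximal theorem is not available. We use instead the truncation method of Maz'ya \cite{Mazya}, combined with a cutoff that removes a given family of cubes. Put $e(Q)=|Q^*|/\ell(Q)$, so that $\tau_Q|Q^*|=t_Qe(Q)$.

\begin{lemma}\label{lem:holes}
Let $0<\ka\le1$, $\ka\ge1-1/d$, $Q\in\cD$ and $t>0$. Let $\cR\subset\cD$ be a finite family of cubes $R$ with $\ell(R)\le2\ell(Q)$ and $R^*\cap Q^*\ne\emptyset$. Then
\[
t\,e(Q)\,\Theta_Q(t)^\ka\lc\int_Zg\dd x+t\sum_{R\in\cR}e(R),
\]
where
\[
Z=\Big\{y\in Q^*\setminus\bigcup_{R\in\cR}R^*:\ \frac t2<|f(y)-m_Q|<t\Big\}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to estimate the measure of $F^+=\{y\in Q^*:f(y)>m_Q+t\}$. Let $h=\min\{(f-m_Q-t/2)_+,\,t/2\}$. Choose Lipschitz functions $0\le\phi_R\le1$ with $\phi_R=1$ on $3R$, $\phi_R=0$ outside $4R$, and $|\nabla\phi_R|\lc1/\ell(R)$. Let $\phi=\max_{R\in\cR}\phi_R$, with $\phi=0$ if $\cR$ is empty.

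The function $h(1-\phi)$ vanishes where $f\le m_Q$, so $0$ is a median of it on $Q^*$. By \eqref{eq:doub},
\[
\int_{Q^*}|\nabla(h(1-\phi))|\dd x\lc\int_Zg\dd x+t\sum_{R\in\cR}e(R).
\]
On $Q^*$ we have $t\chi_{F^+}\le2h(1-\phi)+t\sum_R\chi_{4R}$. We take norms in $L^{1/\ka}(Q^*,\mathrm dx/|Q^*|)$, apply Lemma \ref{lem:sob}, and multiply by $e(Q)$. This gives
\[
t\,e(Q)\Big(\frac{|F^+|}{|Q^*|}\Big)^\ka\lc\int_{Q^*}|\nabla(h(1-\phi))|\dd x+t\sum_{R\in\cR}e(Q)\Big(\frac{|R^*|}{|Q^*|}\Big)^\ka.
\]
Finally, by \eqref{eq:growth} and $d(1-\ka)\le1$,
\[
e(Q)\Big(\frac{|R^*|}{|Q^*|}\Big)^\ka=e(R)\,\frac{\ell(R)}{\ell(Q)}\Big(\frac{|Q^*|}{|R^*|}\Big)^{1-\ka}\lc e(R)\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{1-d(1-\ka)}\lc e(R).\qedhere
\]
\end{proof}

We first apply this to cubes in which $F_Q$ has substantial density. The result is a local version, for convex domains, of the inequality of \cite{CDDD}. We include a short proof.

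\begin{lemma}\label{lem:dense}
Let $b\notin[-1,0]$, and let $\cG\subset\cD$ be a finite family with $\Theta_Q(t_Q)\ge\delta$ for all $Q\in\cG$. Let $G=\bigcup_{Q\in\cG}Q^*$. Then
\[
\sum_{Q\in\cG}t_Qe(Q)\lc\int_Gg\dd x.
\]
\end{lemma}

\begin{proof}
\emph{The case $b>0$.} Summing first over cubes of a fixed size and using \eqref{eq:doub}, we obtain for every $W\in\cD$
\begin{equation}\label{eq:tent}
\sum_{Q\prec W}t_Qe(Q)=\sum_{Q\prec W}\tau_Q|Q^*|\lc\tau_W|W^*|=t_We(W).
\end{equation}
For $W\in\cG$, Lemma \ref{lem:sob} gives $t_We(W)\lc\int_{W^*}g$. Now sum over a Vitali subfamily of $\cG$.

\emph{The case $b<-1$.} Let $L$ be a large integer. After splitting $\cG$ into $L$ parts, we may assume that the ratio of any two side lengths in $\cG$ is a power of $2^L$. Apply Lemma \ref{lem:holes} to $Q\in\cG$ with $\ka=1$, $t=t_Q$ and
\[
\cR(Q)=\{R\in\cG:R\prec Q,\ \ell(R)<\ell(Q)\},
\]
and call the resulting set $Z_Q$. If $z\in Z_Q$, then $Q$ has the least side length among the cubes $R\in\cG$ with $z\in R^*$. Thus the sets $Z_Q$ have overlap at most $3^d$. A given $R$ belongs to $\cR(Q)$ for $O(1)$ cubes $Q$ of each size. Hence the finite sum $\Sigma=\sum_{Q\in\cG}t_Qe(Q)$ satisfies
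\[
\Sigma\le C\int_Gg\dd x+C\,\Sigma\sum_{i\ge1}2^{iL(1+b)},
\]
with $C=C(d)$. Since $1+b<0$, the last term is at most $\Sigma/2$ for a suitable $L=L(d,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pack} for $s=1$]
Here $b>0$ or $b<-1$. Let $\eta=\eta(b)>0$ be a small number, fixed below, and let $\ell_0$ be the least side length in $\cF$. Let $\cG$ be the family of all $R\in\cD$ such that
\begin{itemize}
\item for some $Q\in\cF$ we have $\ell_0\le\ell(R)\le2\ell(Q)$ and $R^*\cap Q^*\ne\emptyset$, and
\item $\Theta_R(\eta t_R)\ge\delta$.
\end{itemize}
This family is finite, and $R^*\subset U$ for $R\in\cG$. Lemma \ref{lem:dense}, with $\eta\la$ in place of $\la$, gives
\begin{equation}\label{eq:bad}
\sum_{R\in\cG}t_Re(R)\lc\int_Ug\dd x.
\end{equation}

Away from $\cG$ the medians move slowly, and this separates the truncations that belong to different scales. To make this precise, let $Q_1,Q_2\in\cF$ have side lengths $2^{j_1}\ge2^{j_2}$. Suppose that a point $z\in Q_1^*\cap Q_2^*$ satisfies
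\begin{equation}\label{eq:slow}
\begin{gathered}
t_{Q_\nu}/2<|f(z)-m_{Q_\nu}|<t_{Q_\nu}\quad\text{for }\nu=1,2,\\
P_i(z)\notin\cG\quad\text{for }j_2+1\le i\le j_1+1.
\end{gathered}
\end{equation}
We claim that then
\begin{equation}\label{eq:close}
j_1-j_2\le2/|1+b|.
\end{equation}
The cubes $R=P_i(z)$ in \eqref{eq:slow} meet the first requirement for membership in $\cG$, with $Q=Q_1$. So they satisfy $\Theta_R(\eta t_R)<\delta$. Let $T$ be the larger and $T'$ the smaller of $t_{Q_1},t_{Q_2}$. Applying Lemma \ref{lem:chain}(b) along the chain $Q_1,P_{j_1+1}(z),\dots,P_{j_2+1}(z),Q_2$, we get
\[
|m_{Q_1}-m_{Q_2}|\le2\eta\sum_{i=j_2+1}^{j_1+1}\la2^{i(1+b)}\le C_b\,\eta\,T.
\]
Choose $\eta=1/(4C_b)$. The first line of \eqref{eq:slow} now gives $T/2<T'+T/4$. Thus $T<4T'$, which implies \eqref{eq:close}.

\emph{The case $b<-1$.} Apply Lemma \ref{lem:holes} to $Q\in\cF$ with $t=t_Q$ and
\[
\cR(Q)=\{R\in\cG:\ell(R)\le2\ell(Q),\ R^*\cap Q^*\ne\emptyset\},
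\]
and call the resulting set $Z_Q$. Any $z\in Z_{Q_1}\cap Z_{Q_2}$ satisfies \eqref{eq:slow}, since a cube $P_i(z)\in\cG$ with $i\le j_1+1$ would belong to $\cR(Q_1)$. By \eqref{eq:close}, the sets $Z_Q$ have bounded overlap. Since $1+b<0$, we also have $\sum_{Q:\,R\in\cR(Q)}t_Q\lc t_R$ for each $R\in\cG$. Therefore
\[
\sum_{Q\in\cF}t_Qe(Q)\Theta_Q(t_Q)^\ka\lc\int_Ug\dd x+\sum_{R\in\cG}t_Re(R),
\]
and we conclude by \eqref{eq:bad}.

\emph{The case $b>0$.} The cubes $Q\in\cF$ with $Q\prec R$ for some $R\in\cG$ contribute $\lc\int_Ug$, by \eqref{eq:tent}, \eqref{eq:bad} and $\Theta_Q\le1$. To each remaining cube apply Lemma \ref{lem:holes} with $t=t_Q$ and $\cR=\emptyset$. Again any $z\in Z_{Q_1}\cap Z_{Q_2}$ satisfies \eqref{eq:slow}, this time because $Q_2\prec P_i(z)$ for $i>j_2$. So the sets $Z_Q$ have bounded overlap, and the remaining cubes also contribute $\lc\int_Ug$.
\end{proof}

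\subsection{Passing to two weights}
We use a variant of \eqref{eq:Aq} in which $\sigma$ is averaged over $B\cap\Om$:
\[
K_q(u,w)=\sup_{x\in\Om,\ r>0}\frac{u(B(x,r)\cap\Om)}{|B(x,r)|}\big(\av_{B(x,r)\cap\Om}\,\sigma\big)^{q-1}.
\]
For $q=1$ the last factor is again the essential supremum of $1/w$ on $B(x,r)\cap\Om$. Radii $r>\diam(\Om)$ do not increase the supremum, so
\begin{equation}\label{eq:K}
K_q(u,w)\le\dev(\Om)^{q-1}[u,w]_{A_q(\Om)}.
\end{equation}

Let $1\le q\le p<\infty$ and $s=p/q$. Suppose that $u$ is not zero almost everywhere, that $K=K_q(u,w)<\infty$, and that $f\in W^{1,1}_{\rm loc}(\Om)$ satisfies $\int_\Om g^pw<\infty$. Then on bounded subsets of $\Om$ the weight $u$ is integrable, and $\sigma$ is integrable (for $q=1$, $1/w$ is essentially bounded). By H\"older's inequality $g^s$ is integrable on these sets, so the preceding results apply to $f$.

\begin{theorem}\label{thm:weights}
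In this situation assume that $s=p/q$, $\ka$ and $b$ satisfy \eqref{eq:H}. Then for every $\la>0$, with the notation \eqref{eq:tQ},
\begin{align}
\sum_{Q\in\cD}\omega_Q\,u(Q\cap\Om)\,\tau_Q^p\,\Theta_Q(t_Q)^{q\ka}&\lc K\int_\Om g^pw\dd x,\label{eq:A}\\
\sum_{Q\in\cD}\omega_Q\,u(Q\cap F_Q)\,\tau_Q^p&\lc K\int_\Om g^pw\dd x.\label{eq:B}
\end{align}
\end{theorem}

Theorem \ref{thm:pack} is a Carleson condition with respect to $g^s\dd x$, and one could obtain \eqref{eq:A} from the equivalence of Carleson and sparse coefficients \cite{Han}. The direct argument below is just as short.

\begin{proof}
Put
\[
c_Q=\tau_Q^s\,\Theta_Q(t_Q)^\ka|Q^*|,\qquad\beta_Q=\frac{u(Q\cap\Om)}{\ell(Q)^d}\Big(\frac{c_Q}{|Q^*|}\Big)^{q-1}.
\]
The terms in \eqref{eq:A} equal $\beta_Qc_Q$. For a finite family $\cF\subset\cD$ let
\[
S=\sum_{Q\in\cF}\beta_Qc_Q<\infty,\qquad H=\max_{Q\in\cF}\beta_Q\chi_{15Q\cap\Om}.
\]
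Applying Theorem \ref{thm:pack} to the families $\{Q\in\cF:\beta_Q>v\}$, we get
\begin{equation}\label{eq:layer}
S=\int_0^\infty\sum_{Q\in\cF:\ \beta_Q>v}c_Q\dd v\lc\int_0^\infty\int_{\{H>v\}}g^s\dd x\dd v=\int_\Om Hg^s\dd x.
\end{equation}
We test the definition of $K$ on a ball that is centered in $Q\cap\Om$, contains $15Q$, and has radius comparable to $\ell(Q)$. For $q=1$ this gives $H\lc Kw$ a.e., and \eqref{eq:A} follows. For $q>1$ it gives $\beta_Q\,\sigma(15Q\cap\Om)^{q-1}\lc Kc_Q^{q-1}$, by \eqref{eq:doub}. Hence, with $q'=q/(q-1)$,
\[
\int_\Om H^{q'}\sigma\dd x\le\sum_{Q\in\cF}\beta_Q^{q'}\sigma(15Q\cap\Om)\lc K^{1/(q-1)}S.
\]
By \eqref{eq:layer} and H\"older's inequality, $S\lc(\int_\Om g^pw)^{1/q}K^{1/q}S^{1/q'}$. This proves \eqref{eq:A}.

For \eqref{eq:B}, let $\ell(Q)=2^j$ and let $x\in Q\cap F_Q$ be a Lebesgue point. Then
\[
t_Q<\sum_{k\ge0}|m_{P_{j-k}(x)}-m_{P_{j-k-1}(x)}|.
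\]
With $c=1-2^{-1/2}$, there is $k\ge0$ for which the $k$th term exceeds $c2^{-k/2}t_Q$. Put $P=P_{j-k}(x)$ and $\la_k=c2^{k(b+1/2)}\la$. Then
\[
c2^{-k/2}t_Q=\la_k\ell(P)^{1+b},\qquad\tau_Q=c^{-1}2^{-k/2}\la_k\ell(P)^b.
\]
Lemma \ref{lem:chain}(b) gives $\Theta_P(\la_k\ell(P)^{1+b})\ge\delta$, and \eqref{eq:growth} gives $\omega_Q\lc\omega_P$. Since $P$ and $k$ determine $Q$, the left side of \eqref{eq:B} is at most a constant times
\[
\sum_{k\ge0}2^{-kp/2}\sum_{P\in\cD}\omega_P\,u(P\cap\Om)\,(\la_k\ell(P)^b)^p\,\Theta_P(\la_k\ell(P)^{1+b})^{q\ka}.
\]
Now apply \eqref{eq:A} with $\la_k$ in place of $\la$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The upper bound}
By \eqref{eq:K}, the upper bound in part (a) is a consequence of the following estimate, in which the ball deviation does not appear.

\begin{prop}\label{prop:upper}
Let $(p,q,\ga)$ be admissible, let $\Om$ be any convex domain, and let $K_q(u,w)<\infty$. Then for $f\in W^{1,1}_{\rm loc}(\Om)$ and $\la>0$,
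\[
\la^p\,\mu^u_\ga(E_{\la,\ga/p}(f))\lc_{d,p,q,\ga}K_q(u,w)\int_\Om|\nabla f|^pw\dd x.
\]
\end{prop}

\begin{proof}
We may assume that $u$ is not zero almost everywhere and that the integral is finite. Let $s=p/q$, $\ka=1/q$ and $b=\ga/p$. Since $\ka\ge1-s/d$ is equivalent to $q\le1+p/d$, admissibility is exactly condition \eqref{eq:H}.

As $\la$ is arbitrary, it suffices to estimate the measure of $E=E_{\la',b}(f)$ with $\la'=2^{1+|1+b|}\la$. For $x\in\Om$ and $j\in\Z$ put
\[
\Phi_j(x)=\int_{2^{j-1}\le|x-y|<2^j}\chi_E(x,y)\,|x-y|^{\ga-d}\dd y.
\]
Let $Q=P_j(x)$. If $y$ contributes to this integral, then $y\in Q^*$ and $|f(x)-f(y)|>2t_Q$. So $x\in F_Q$ or $y\in F_Q$. Consequently
\begin{equation}\label{eq:Phi}
\Phi_j(x)\lc\ell(Q)^\ga\,\omega_Q\big(\Theta_Q(t_Q)+\chi_{F_Q}(x)\big).
\end{equation}
Multiply by $\la^pu(x)$, integrate in $x$ and sum in $j$. Since $\la^p\ell(Q)^\ga=\tau_Q^p$ and $q\ka=1$, the result follows from \eqref{eq:A} and \eqref{eq:B}.
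\end{proof}

\subsection{The lower bound}
A change of variables shows that $\cC_{p,q,\ga}(\Om)$ is invariant under translations and dilations of $\Om$. It therefore suffices to prove that
\begin{equation}\label{eq:lower}
\cC_{p,q,\ga}(\Om)\gtrsim\vartheta^{1-q},\qquad\vartheta=\frac{|B(0,1)\cap\Om|}{|B(0,1)|},
\end{equation}
whenever $0\in\Om$ and $\diam(\Om)\ge1$.

By convexity there is $z\in\Om$ with $|z|=1/4$. Let
\[
G_0=B(0,\tfrac1{16})\cap\Om,\qquad G_0'=B(0,\tfrac1{32})\cap\Om,\qquad G_1=B(z,\tfrac1{16})\cap\Om.
\]
By the monotonicity of $V(x,r)/r^d$, all three sets have measure comparable to $\vartheta$. Take $u=\chi_{G_1}$, and let $w=1$ on $G_0$ and $w=\vartheta^{-q}$ elsewhere.

A ball that misses $G_0$ or $G_1$ contributes at most $\vartheta^q$ to \eqref{eq:Aq}. A ball $B$ that meets both has radius at least $1/16$. For such a ball $u(B\cap\Om)/|B|\lc\vartheta$ and, if $q>1$, also $\sigma(B\cap\Om)/|B|\lc\vartheta+\vartheta^{q'}\lc\vartheta$; if $q=1$ we use $w\ge1$. Hence $[u,w]_{A_q(\Om)}\lc\vartheta^q$.

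Fix $f\in C_c^\infty(B(0,\frac1{16}))$ with $f=1$ on $B(0,\frac1{32})$. Then $\int_\Om|\nabla f|^pw\lc\vartheta$. For some $\la\approx1$ the set $E_{\la,\ga/p}(f)$ contains $G_1\times G_0'$, so the left side of \eqref{eq:main} is $\gtrsim\vartheta^2$. This proves \eqref{eq:lower} and completes the proof of part (a).

\subsection{Necessity of the conditions}
Translate $\Om$ so that it contains $0$. The dilates $T\Om$ increase to $\R^d$ as $T\to\infty$, and restricting a pair of weights does not increase \eqref{eq:Aq}. By dilation invariance and monotone convergence, \eqref{eq:main} on $\Om$ implies \eqref{eq:main} on $\R^d$ with the same constant. So it suffices to prove the second assertion of part (b).

A triple that is not admissible falls under one of the five cases below. We fix $\phi\in C_c^\infty(B(0,2))$ with $\phi=1$ on $B(0,1)$. In each case $\la$ is a sufficiently small fixed number.

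\medskip\noindent\emph{The case $\ga=0$.}
As in \cite{BSVY}, the estimate fails for $u=w=1$. Indeed, for $f(x)=x_1\phi(x)$ the left side of \eqref{eq:main} is infinite, because $|h|^{-d}$ is not integrable near $0$ on the cone $|h_1|>|h|/2$.

\medskip\noindent\emph{The case $q>p$.}
Choose $p-1<\beta<q-1$ and let $u(x)=w(x)=\operatorname{dist}(x_1,\Z)^\beta$. This is an $A_q$ weight. For $0<\eps<1/8$ let $0\le\psi_\eps\le1$ be smooth and $2$-periodic, equal to $1$ on $[\eps,1-\eps]$ and to $0$ on $[1+\eps,2-\eps]$, with $|\psi_\eps'|\lc1/\eps$. For large $T$ the function $f(x)=\psi_\eps(x_1)\phi(x/T)$ satisfies
\[
\int|\nabla f|^pw\dd x\lc T^d(\eps^{\beta+1-p}+T^{-p}).
\]
We have $f(x)-f(y)=1$ whenever $|x|<T$, $x_1\in2\Z+[\frac14,\frac34]$ and $|y-x-e_1|<\frac18$. So the left side of \eqref{eq:main} is $\gtrsim T^d$. Let $\eps\to0$ and $T\to\infty$.

\medskip\noindent\emph{The case $q>1+p/d$.}
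Choose $p<\beta<d(q-1)$ and let $u(x)=w(x)=|x|^\beta$, again an $A_q$ weight. For $f(x)=\phi(x/\eps)$ we have $\int|\nabla f|^pw\lc\eps^{d+\beta-p}$. The pairs with $1<|x|<2$ and $|y|<\eps$ show that the left side of \eqref{eq:main} is $\gtrsim\eps^d$. Let $\eps\to0$.

\medskip\noindent\emph{The case $q=1+p/d$, $\ga=-p$.}
We adapt the one dimensional example in \cite[\S4.3.1]{PSSY}. Let $u(x)=(1+|x|)^p$ and $w(x)=(1+|x|)^{p+1}$. Then $\sigma(x)=(1+|x|)^{-d(p+1)/p}$ is integrable. On a ball $B(z,r)$ with $2r\le1+|z|$ both weights are comparable to constants, and $u\le w$. On any other ball $u\lc r^p$, so the expression in \eqref{eq:Aq} is $\lc r^{p-d(q-1)}=1$. Thus $(u,w)\in A_q(\R^d)$. However,
\[
\mu^u_{-p}(E_{1/2,-1}(\phi))\gtrsim\int_{|x|>2}|x|^p\,|x|^{-p-d}\dd x=\infty.
\]

\medskip\noindent\emph{The case $q=p$, $-p\le\ga<0$.}
We use Cantor functions, as was done in \cite{BSVY} for $p=1$ and in \cite{GYYZ} for one weight. Let $\beta=1+\ga/p\in[0,1)$. Put $\varrho=2^{-1/\beta}$ if $\beta>0$, and $\varrho=1/3$ if $\beta=0$; thus $\varrho<1/2$.

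Let $\cI_0=\{[0,1]\}$. Each $I\in\cI_m$ has a left and a right end subinterval of length $\varrho|I|$. We put both into $\cI_{m+1}$ if $\beta>0$, and only the left one if $\beta=0$. Then $\cI_m$ consists of $\varrho^{-m\beta}$ intervals of length $\varrho^m$. Let $J_I$ be the middle third of the gap between the two end subintervals of $I$. The intervals $J_I$, $I\in\bigcup_m\cI_m$, are disjoint, and $|J_I|\approx|I|$.

Choose smooth functions $0\le h_n\lc\varrho^{n(\beta-1)}$ on $\R$, supported in the union of the intervals in $\cI_n$, with $\int_Ih_n=|I|^\beta$ for each $I\in\cI_n$. The same identity then holds for $I\in\cI_m$, $m\le n$. An interval of length at most $\varrho^m$ meets $O(1)$ members of $\cI_m$. Together with the pointwise bound on $h_n$, this gives $\int_Lh_n\lc|L|^\beta$ for every interval $L$. With $M$ the uncentered maximal operator on $\R$, it follows that
\begin{equation}\label{eq:Mh}
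Mh_n\lc|I|^{\beta-1}\quad\text{on }J_I,\qquad\text{for all }I\in\cI_m\text{ and all }m,n.
\end{equation}
Indeed, for $n\le m$ we use the pointwise bound. For $n>m$, an interval that meets both $J_I$ and the support of $h_n$ has length $\gtrsim|I|$.

Now define
\[
v=1+\sum_{k\ge1}k^{-2}h_{2^k},\qquad u(x)=(Mv(x_1))^{1-p},\qquad w(x)=v(x_1)^{1-p}.
\]
Since $Mv\ge\av_Lv$ on every interval $L$, we have $(u,w)\in A_p(\R^d)$. Let
\[
f_n(x)=\phi\Big(\frac x{2\sqrt d}\Big)\int_{-\infty}^{x_1}h_n(t)\dd t,\qquad n=2^k.
\]
From $w\le1$ and $v\ge k^{-2}h_n$ we obtain
\begin{equation}\label{eq:energy}
\int|\nabla f_n|^pw\dd x\lc1+\int_\R h_n^pv^{1-p}\dd t\lc k^{2(p-1)}.
\end{equation}

For $I=[a,a+|I|]\in\cI_m$ with $m<n$, let $Y_I$ be the set of pairs $x=(x_1,x')$, $y=(y_1,y')$ with
\[
x_1\in J_I,\qquad x'\in[0,1]^{d-1},\qquad a-|I|\le y_1\le a,\qquad|y'-x'|<|I|.
\]
On $Y_I$ we have $|x-y|\approx|I|$. We also have $f_n(x)-f_n(y)\ge|I|^\beta/2$, since $[y_1,x_1]$ contains the left end subinterval of $I$. So the disjoint sets $Y_I$ are contained in $E_{\la,\ga/p}(f_n)$. By \eqref{eq:Mh} and $\ga=-p(1-\beta)$,
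\[
\mu^u_\ga(Y_I)\gtrsim|I|\cdot|I|^{(1-\beta)(p-1)}\cdot|I|^\ga=|I|^\beta.
\]
Each generation $m<n$ thus contributes $\gtrsim1$, and $\mu^u_\ga(E_{\la,\ga/p}(f_n))\gtrsim n=2^k$. In view of \eqref{eq:energy}, inequality \eqref{eq:main} fails as $k\to\infty$. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Further discussion and perspectives}\label{sec:further}

\subsection{Mixed norms at the Sobolev exponent}
So far we have used Theorem \ref{thm:weights} only with $\ka=1/q$. Other values of $\ka$ give two weight versions of the mixed norm estimates in \cite{LYYZZ,HLYYZ}.

\begin{prop}\label{prop:mixed}
Let $1\le q\le p\le r<\infty$, $d(\frac qp-\frac1r)\le1$ and $\ga\ne0$. Assume that $\ga\notin[-r,0]$ if $q=p$, and that $\ga\ne-r$ if $d(\frac qp-\frac1r)=1$. Then for $(u,w)\in A_q(\R^d)$, $f\in W^{1,1}_{\rm loc}(\R^d)$ and $\la>0$,
\[
\la^p\int_{\R^d}\Big(\int_{\{y:\ \diff_{\ga/r}f(x,y)>\la\}}|x-y|^{\ga-d}\dd y\Big)^{p/r}u(x)\dd x\lc[u,w]_{A_q(\R^d)}\int_{\R^d}|\nabla f|^pw\dd x.
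\]
\end{prop}

\begin{proof}
The parameters $s=p/q$, $\ka=s/r$ and $b=\ga/r$ satisfy \eqref{eq:H}. Define $\Phi_j$ as in the proof of Proposition \ref{prop:upper}, with this $b$. Then \eqref{eq:Phi} holds, and $\omega_Q=3^d$. Since $q\ka=p/r\le1$,
\[
\la^p\Big(\sum_j\Phi_j(x)\Big)^{p/r}\le\la^p\sum_j\Phi_j(x)^{p/r}\lc\sum_{Q\ni x}\tau_Q^p\big(\Theta_Q(t_Q)^{q\ka}+\chi_{F_Q}(x)\big).
\]
Integrate against $u$ and apply Theorem \ref{thm:weights}.
\end{proof}

Take $u=w=1$ and $q=1$. In \cite{LYYZZ,HLYYZ} this estimate is proved under the condition $d(\frac1p-\frac1r)<1$. That condition cannot be relaxed for $p>1$ if every $\ga\neq0$ is to be allowed. Indeed, for $r=\frac{dp}{d-p}$, $\ga=-r$, $f=\phi$ and $\la=1/2$, the outer integral dominates $\int_{|x|>2}|x|^{-d}\dd x=\infty$. Proposition \ref{prop:mixed} shows that this is the only new exception. At $r=\frac{dp}{d-p}$ the estimate holds for all $\ga\notin\{0,-r\}$ if $1<p<d$, and for all $\ga\notin[-r,0]$ if $1=p<d$.

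\subsection{One weight and two weights}
A single weight $w\in A_q(\R^d)$ with $q>1$ belongs to $A_{q-\eps}(\R^d)$ for some $\eps>0$. For $u=w$ and $q>1$, condition (i) alone therefore gives \eqref{eq:main}, with a constant depending on $w$. By Theorem \ref{thm:main}(b), this is not so for pairs: conditions (ii) and (iii) are needed even for the finiteness of the constant.

Theorem \ref{thm:main} is a statement about the classes $A_q(\Om)$. It does not characterize the individual pairs $(u,w)$ for which the left side of \eqref{eq:main} is controlled by $\int_\Om|\nabla f|^pw$, and we do not address that question here.

\begin{thebibliography}{99}

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, \emph{Families of functionals representing Sobolev norms}, Anal. PDE \textbf{17} (2024), 943--979.

\bibitem{BVY} H. Brezis, J. Van Schaftingen and P.-L. Yung, \emph{A surprising formula for Sobolev norms}, Proc. Natl. Acad. Sci. USA \textbf{118} (2021), e2025254118.

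\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies and R. DeVore, \emph{Harmonic analysis of the space BV}, Rev. Mat. Iberoamericana \textbf{19} (2003), 235--263.

\bibitem{GYYZ} M. Geng, D. Yang, W. Yuan and Y. Zhao, \emph{Sharp quantitative weighted estimates for lifted maximal operators with applications}, arXiv:2610.33998.

\bibitem{Han} T. S. H\"anninen, \emph{Equivalence of sparse and Carleson coefficients for general sets}, Ark. Mat. \textbf{56} (2018), 333--339.

\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{HLYYZ} P. Hu, Y. Li, D. Yang, W. Yuan and Y. Zhang, \emph{Sharp Brezis--Seeger--Van Schaftingen--Yung formulae for higher-order gradients in ball Banach function spaces}, arXiv:2505.16110.

\bibitem{HYYZ} T. P. Hyt\"onen, D. Yang, W. Yuan and Y. Zhao, \emph{Weak-type characterizations of Sobolev and bounded variation spaces on metric measure spaces}, arXiv:2608.24106.

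\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

\bibitem{LYYZZ} Y. Li, D. Yang, W. Yuan, Y. Zhang and Y. Zhao, \emph{Sharp weighted Cohen--Dahmen--Daubechies--DeVore inequality with applications to (weighted) critical Sobolev spaces, Gagliardo--Nirenberg inequalities, and Muckenhoupt weights}, arXiv:2405.19790.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{Nguyen} H.-M. Nguyen, \emph{Some new characterizations of Sobolev spaces}, J. Funct. Anal. \textbf{237} (2006), 689--720.

\bibitem{PSSY} C. P\'erez, A. Seeger, B. Street and P.-L. Yung, \emph{Two weight estimates for difference quotients}, arXiv:2606.19288.

\end{thebibliography}

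\end{document}
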